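# DISTRIBUTION FREE GOODNESS-OF-FIT TESTS FOR LINEAR PROCESSES WITH FINITE VARIANCE

Claude

*Autonomous unpublished manuscript*

Delgado, Hidalgo and Velasco (2005) test a parametric spectral density through a martingale transformation of Bartlett's $T_p$-process, assuming innovations with four constant conditional moments. This article proves convergence to Brownian motion, on the whole frequency range, with two moments only. The memory parameter may be any $d$ with $|d|<3/4$, and the estimation error need only be $o_p(T^{-1/4})$. None of the constants $2$, $\pm3/4$ and $1/4$ can be improved. After differencing and a negligible trimming, ARFIMA models with any real $d$ are covered, without tapering. The main tool is a maximal inequality for recursive residuals of the periodogram, uniform over all designs, which is derived from Carleson's theorem.

**1. Introduction and statement of the problem.** Consider
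$$Y_t=\sum_{k\ge0}a_k\varepsilon_{t-k},\qquad a_0=1,\qquad \sum_{k\ge0}a_k^2<\infty,$$
where $\{\varepsilon_t\}$ is white noise. Put $a(z)=\sum a_kz^k$ and $h_Y(\lambda)=|a(e^{\mathrm i\lambda})|^2$. We suppose that $\int_0^\pi\log h_Y=0$, so that $a$ is an outer function. We observe $X_1,\dots,X_T$ in one of two cases. In the *stationary case*, $X_t=\mu+Y_t$ and $h:=h_Y$. In the *integrated case*, $X_t-X_{t-1}=Y_t$ and $h(\lambda):=h_Y(\lambda)/|1-e^{\mathrm i\lambda}|^2$. The hypothesis of interest is
$$H_0:\ h=h_{\theta_0}\quad\text{for some }\theta_0\in\Theta\subset\mathbb R^p.$$

Let $n=[T/2]$, $\lambda_j=2\pi j/T$, $\phi_\theta=\partial\log h_\theta/\partial\theta$, $\gamma_\theta=(1,\phi_\theta')'$ and $\gamma_{\theta,j}=\gamma_\theta(\lambda_j)$. Define
$$x_j(\theta)=\frac{|\sum_{t=1}^TX_te^{\mathrm it\lambda_j}|^2}{T\,h_\theta(\lambda_j)},\qquad \bar x(\theta)=\frac1n\sum_{j=1}^nx_j(\theta),\qquad A_j=\sum_{i=j+1}^n\gamma_{\theta,i}\gamma_{\theta,i}'.$$
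The recursive residuals and their leverages are
$$e_j=x_j(\theta)-\gamma_{\theta,j}'A_j^{-1}\sum_{i>j}\gamma_{\theta,i}x_i(\theta),\qquad \ell_j=\gamma_{\theta,j}'A_j^{-1}\gamma_{\theta,j},$$
with $e_j=\ell_j=0$ when $A_j$ is singular. Evaluating these quantities at an estimator $\theta_T$, we set, for $\tau\in[0,1]$,
$$\beta_T(\tau)=\frac1{n^{1/2}\bar x}\sum_{j\le n\tau}e_j,\qquad \beta_T^*(\tau)=\frac1{n^{1/2}\bar x}\sum_{j\le n\tau}\frac{e_j}{(1+\ell_j)^{1/2}},\qquad \Lambda_T=\frac1n\sum_{j=1}^n\ell_j .$$
Up to a linear change of time, $\beta_T$ is the process of Delgado, Hidalgo and Velasco [8]. Its variant $\beta_T^*$ standardizes the residuals as in Brown, Durbin and Evans [4]. We write $\Rightarrow$ for weak convergence in $D[0,1]$, $B$ for standard Brownian motion and $B^0$ for the Brownian bridge.

The main result of [8], Theorems 3 and 4 there, asserts that $\beta_T\Rightarrow B$ under assumptions labelled A1–A6. These include $T^{1/2}$-consistency of $\theta_T$ and constancy of the first four conditional moments of $\varepsilon_t$. The latter is described in [8] as apparently minimal.

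Fourth or higher moments also underlie the Gaussian functional limits of Dahlhaus [7], Klüppelberg and Mikosch [19] and Kokoszka and Mikosch [20], and the treatment of weighted periodogram sums by Giraitis and Koul [12]. Stable innovations lead to other limits; see Can, Mikosch and Samorodnitsky [5]. Fewer than four moments are known to suffice for finitely many autocorrelations (Hannan and Heyde [14]) and for a single quadratic form with vanishing diagonal (Bhansali, Giraitis and Kokoszka [2]; Giraitis, Taniguchi and Taqqu [13]). Those results do not give tightness. The transformation was extended to dynamic regressions in [9], and a time domain counterpart is given in [10]. We know of no limit theorem for $\beta_T$ below four moments.

For nonstationary series, [8] outlines a tapered test without proof. Whittle estimation in that range was studied by Velasco and Robinson [28], where the bound $d<3/4$ appears for untapered data, and by Shao [26]. Both assume four moments and $d>-1/2$.

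The endpoint $\lambda=\pi$ raises a separate problem. Lemmas 10 and 12 of [8] use the bound $\|A_j^{-1}\|\le K/(n-j)$. This fails for $p\ge1$, because $A_j/(n-j)$ approaches a matrix of rank one as $j/n\to1$. We show by example that A1–A6 do not in fact imply $\beta_T\Rightarrow B$, and we give conditions that do. In regression, Khmaladze and Koul [18] handle the corresponding endpoint by tail conditions on the score. For $\beta_T^*$ with a rounded estimator we need no such condition.

Section 2 states the general results. Section 3 treats ARFIMA models and sharpness, and Section 4 contains final remarks. Lemmas and proofs occupy Sections 5 and 6.

**2. Weak convergence of the transformed $T_p$-process under two moments.** Throughout, $K$ is a generic constant, $L(\lambda)$ is a generic function of the form $K(1+|\log\lambda|)^K$, and $L_j=L(\lambda_j)$. The statistics are scale invariant, so we normalize the innovation variance to one. Let $\mathcal F_t=\sigma(\varepsilon_s,s\le t)$ and $\mathbb E_t=\mathbb E(\cdot|\mathcal F_t)$.

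B1. $\mathbb E_{t-1}\varepsilon_t=0$, $\mathbb E_{t-1}\varepsilon_t^2=1$, and $\{\varepsilon_t^2\}$ is uniformly integrable.

This covers A1 of [8] and every centered i.i.d. sequence with finite positive variance. Put
$$v_j=T^{-1/2}\sum_{t=1}^T\varepsilon_te^{\mathrm it\lambda_j},\qquad s_T^2=\frac1T\sum_{t=1}^T\varepsilon_t^2,\qquad \Omega_T=\Big\{\max_{1\le t\le T}\varepsilon_t^2\le T\Big\},$$
$$\eta_j=|v_j|^2-s_T^2=\frac2T\sum_{1\le s<t\le T}\varepsilon_s\varepsilon_t\cos((t-s)\lambda_j).\tag{1}$$
Under B1, $\Pr(\Omega_T)\to1$. Also $s_T^2\to_p1$, by the law of large numbers for uniformly integrable martingale differences.

Let $E_j\subset\mathbb R^n$ consist of the vectors whose first $j-1$ coordinates vanish. For a subspace $V$, let $q_j(V)$ be a unit vector in $E_j\cap V^\perp$ orthogonal to $E_{j+1}\cap V^\perp$, or zero if these spaces coincide. The nonzero $q_j(V)$ are orthonormal. If $V_\theta$ is the column space of the design $(\gamma_{\theta,j}')_{j\le n}$ and $A_j$ is nonsingular, then, with the right choice of sign,
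$$e_j=(1+\ell_j)^{1/2}\langle q_j(V_\theta),x(\theta)\rangle.\tag{2}$$
Indeed, the coefficient vector of $e_j$ lies in $E_j\cap V_\theta^\perp$, agrees with an element of $V_\theta$ in the coordinates $i>j$, and has squared norm $1+\ell_j$. Products of vectors are taken coordinatewise.

THEOREM 1. *Assume* B1. *For every subspace $V$, all nonrandom $b\in\mathbb R^n$ and $\zeta\in[-1,1]^n$, and all $x>0$,*
$$\Pr\Big\{\max_{k\le n}\Big|\sum_{j\le k}b_j\langle q_j(V),\zeta\eta\rangle\Big|>x\|b\|,\ \Omega_T\Big\}\le\frac Kx,$$
*where $K$ depends only on $\dim V$.*

The case $V=\{0\}$ bounds weighted partial sums of the $\eta_j$. To pass from the innovations to the observations, define
$$D(\lambda)=\frac1{2\pi}\int_{-\pi}^\pi\frac{\Psi(h_Y(\mu)/h_Y(\lambda))}{|e^{\mathrm i\mu}-e^{\mathrm i\lambda}|^2}\,d\mu,\qquad \Psi(x)=x-1-\log x.$$

B2. (a) On each $[\epsilon,\pi]$, $\epsilon>0$, $h_Y$ is positive and Hölder continuous of order greater than $1/2$. (b) $D(\lambda)\le K\lambda^{-\nu}$ for some $\nu\in(1,3/2)$. (c) In the integrated case, also $\mathbb E(X_T-X_0)^2\sum_{j\le n}1/h_Y(\lambda_j)=O(T^\nu)$.

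By Lemma 7, B2 holds if $h$ satisfies the smoothness condition A2 of [8] and $h(\lambda)\asymp\lambda^{-2d}$ with $|d|<3/4$.

B3. For $\theta$ near $\theta_0$, $\phi_\theta$ exists on $(0,\pi]$, and for some matrix function $\dot\phi$,
$$\|\phi_{\theta_0}\|+\|\dot\phi\|\le L,\qquad \|\phi_\theta-\phi_{\theta_0}-\dot\phi\,(\theta-\theta_0)\|\le L\|\theta-\theta_0\|^2 .$$
The components of $\gamma_{\theta_0}$ are continuous on $(0,\pi]$ and linearly independent on each $[\lambda,\pi]$, $0<\lambda<\pi$.

B4. $\theta_T-\theta_0=o_p(T^{-1/4})$.

Assumption B3 follows from A3, A5 and A6 of [8], and involves no derivative in $\lambda$. Assumption B4 admits semiparametric rates such as $T^{-2/5}$. The next assumption offers a choice between a property of the model and a property of the estimator.

B5. One of the following holds.

(a) For some $m\ge1$, the derivatives $\partial^k\gamma_\theta(\lambda)/\partial\lambda^k$, $0\le k\le m$, are jointly continuous near $(\theta_0,\pi)$ and span $\mathbb R^{p+1}$ at that point.

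(b) $\theta_T\in\varrho_T\mathbb Z^p$ and $\theta_T-\theta_0=O_p(\varrho_T)$, for constants $0<\varrho_T=o(T^{-1/4})$.

Given B3, (a) holds whenever $\gamma_\theta(\lambda)$ is analytic near $(\theta_0,\pi)$. In any model, (b) can be arranged by rounding a $T^{1/2}$-consistent estimator to $T^{-1/2}\mathbb Z^p$. This is Le Cam's discretization; see [27], Section 5.7. For $\beta_T$ itself the following criterion is useful.

B6. $\gamma_\theta(\lambda)=\Gamma_\theta(\cos\lambda)$, where $\Gamma_\theta(y)$ is infinitely differentiable near $(\theta_0,-1)$, and the Wronskian in $y$ of its components is nonzero at that point.

THEOREM 2. *Assume $H_0$,* B1 *and* B2.

(a) *Bartlett's process $n^{1/2}\{\sum_{j\le n\tau}x_j(\theta_0)/\sum_{j\le n}x_j(\theta_0)-\tau\}$ converges weakly to $B^0$.*

(b) *If* B3–B5 *hold, then $\beta_T^*\Rightarrow B$. If in addition $\Lambda_T=o_p(1)$, then $\beta_T\Rightarrow B$.*

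(c) *If* B3, B4 *and* B6 *hold, then* B5(a) *holds and $\Lambda_T=o_p(1)$. Hence $\beta_T\Rightarrow B$.*

The Kolmogorov–Smirnov, Cramér–von Mises and smooth tests of [8] therefore keep their critical values. The Whittle estimator needs no additional moment either.

THEOREM 3. *Assume $H_0$ and* B1–B3. *Let $\Theta$ be compact with $\theta_0$ in its interior. Let $h_\theta(\lambda)$ be positive and continuous on $\Theta\times(0,\pi]$, with $\int_0^\pi\log h_\theta=0$ and $h_\theta\ne h_{\theta_0}$ for $\theta\ne\theta_0$. Suppose that*
$$\sum_{j\le n}\phi_{\theta_0}(\lambda_j)=O(n^{1/2}),\qquad \sum_{j\le n}\dot\phi(\lambda_j)=o(n).\tag{3}$$
*Then any minimizer $\theta_T$ of $\bar x(\theta)$ satisfies $\theta_T-\theta_0=O_p(T^{-1/2})$.*

**3. Fractional models: range of validity and sharpness.** Consider the ARFIMA family
$$h_\theta(\lambda)=|1-e^{\mathrm i\lambda}|^{-2d}\,|\Xi(e^{\mathrm i\lambda})/\Phi(e^{\mathrm i\lambda})|^2,\qquad \Xi(0)=\Phi(0)=1.\tag{4}$$
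We take $\Theta$ compact, with all zeros of the polynomials $\Xi$ and $\Phi$ outside the unit circle. The true value is interior and identified, and has nonsingular information matrix. The series is stationary if $d_0<1/2$ and integrated if $1/2\le d_0<3/2$.

THEOREM 4. *Assume $H_0$ and* B1 *in model* (4).

(a) *If $|d_0|<3/4$, then $\beta_T^*\Rightarrow B$ for the Whittle estimator and for any other estimator satisfying* B4. *Also $\beta_T\Rightarrow B$, except possibly when the ARMA coefficients are zeros of a certain nonzero polynomial. There is no exception in* ARFIMA$(0,d,0)$ *models or in* ARMA *models, where $d=0$ is not estimated.*

(b) *Restrict the sums defining $\beta_T$, $\beta_T^*$ and $\bar x$ to $j>j_0:=[n/\log T]$. Then* (a) *holds for every $d_0<1/2$, the Whittle criterion now being $\bar x(\theta)$ times the geometric mean of $h_\theta(\lambda_j)$, $j_0<j\le n$.*

Enough differences bring any compact range of $d$ below $1/2$. Thus (b) gives a test for every real memory parameter, with no restriction on overdifferencing.

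THEOREM 5. *In* (a)–(c), *neither $\beta_T$ nor $\beta_T^*$ converges weakly to $B$. In* (b)–(e), *the innovations are i.i.d. standard normal.*

(a) (Moments.) *$p=0$, $h=1$, and the $X_t$ are i.i.d. and symmetric with $\Pr(|X_t|>x)=x^{-\alpha}$, $x\ge1$, for any $\alpha\in(1,2)$.*

(b) (Memory.) *Model* (4) *holds with $d_0\le-3/4$ or $3/4\le d_0<1$, and $\theta_T$ satisfies* B4.

(c) (Rate.) *The model is* ARFIMA$(0,d,0)$, *$d_0=0$ and $\theta_T=n^{-1/4}$.*

(d) (Leverage.) *There is a model satisfying* A1–A6 *of* [8] *in which $\sup|\beta_T|\to_p\infty$ for every consistent $\theta_T$.*

(e) (Assumption B5.) *There are a model and an estimator satisfying* B1–B4 *for which $\sup|\beta_T^*|\to_p\infty$.*

In particular, for Gaussian ARFIMA series with $d_0<1$, the untrimmed process $\beta_T^*$ converges to $B$ if and only if $|d_0|<3/4$.

**4. Final remarks.** Finite variance is already needed for $H_0$ to be a statement about a spectral density. For i.i.d. innovations, therefore, no moment condition remains beyond the formulation of the problem. Theorem 5(d) is a reason to prefer $\beta_T^*$ outside the classical models, and it costs nothing, since recursive least squares produces the $\ell_j$.

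We have not treated infinite variance laws in the normal domain of attraction, singularities at nonzero frequencies, or local alternatives. Nor do we decide whether $\beta_T\Rightarrow B$ for the Whittle estimator on the exceptional null set in Theorem 4(a).

**5. Lemmas.** We write $\|\cdot\|_2$ for an $L^2$ norm and use three classical inequalities.

*Freedman* [11]. A martingale sum $M$ with increments bounded by $2c$ and predictable variation at most $c^2$ satisfies $\Pr(|M|>xc)\le2\exp\{-x^2/(2+4x)\}$.

*Carleson–Hunt* [6, 16]. $\int_0^{2\pi}\max_k|\sum_{j=1}^kb_je^{\mathrm ijx}|^2dx\le K\|b\|^2$, with $K$ absolute.

*Rademacher–Menshov.* If $\mathbb E|\sum_{j\in J}Z_j|^2\le\sum_{j\in J}b_j^2$ for all intervals $J\subset\{1,\dots,n\}$, then $\|\max_k|\sum_{j\le k}Z_j|\|_2\le\|b\|\log_2(4n)$.

A *tree* on a finite set $\mathcal K$ is a sequence of partitions $\mathcal P_0=\{\mathcal K\},\mathcal P_1,\dots$ in which each cell of $\mathcal P_l$ is a union of at most two cells of $\mathcal P_{l+1}$. Put $\operatorname{osc}_If=\max_{k,k'\in I}|f(k)-f(k')|$. The first lemma is a form of Ossiander's chaining with truncation [22]; see Nishiyama [21] for martingale versions.

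LEMMA 1. *For $k\in\mathcal K$, let $f_t(k)$, $1\le t\le T$, be martingale differences. If $\sum_t\mathbb E_{t-1}(\operatorname{osc}_If_t)^2\le v^22^{-l/4}$ a.s. for all $l\ge0$ and $I\in\mathcal P_l$, then $\|\operatorname{osc}_{\mathcal K}\sum_tf_t\|_2\le Kv$.*

PROOF. Take $v=1$ and $c_l=2^{-l/8}$. Fix a representative of each cell. Let $I_l$ be the cell of $\mathcal P_l$ containing $k$, let $k_l$ be its representative, and put $\Delta_{t,l}=\operatorname{osc}_{I_l}f_t$. The partitions eventually stop changing, and from then on $\Delta_{t,l}=0$ a.s. Let $\kappa=\kappa(t,k)\le\infty$ be the first $l$ with $\Delta_{t,l}>c_l$. Then
$$f_t(k)-f_t(k_0)=\sum_{l\ge1}\{f_t(k_l)-f_t(k_{l-1})\}1(\kappa\ge l)+\sum_{l\ge0}\{f_t(k)-f_t(k_l)\}1(\kappa=l).$$
Subtract from every term its conditional expectation given $\mathcal F_{t-1}$, which leaves the left side unchanged, and sum over $t$.

Before centering, the $l$th term of the first sum depends on $k$ only through $I_l$ and is bounded by $\min(\Delta_{t,l-1},c_{l-1})$. The $l$th term of the second sum is bounded by $g_t=\Delta_{t,l}1(\kappa=l)$, which also depends only on $I_l$. Its contribution is therefore at most
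$$\sum_t(g_t-\mathbb E_{t-1}g_t)+2\sum_t\mathbb E_{t-1}g_t,\qquad\text{where}\quad\sum_t\mathbb E_{t-1}g_t\le c_l^{-1}\sum_t\mathbb E_{t-1}\Delta_{t,l}^2\le c_l.$$
For $l=0$ this martingale has $L^2$ norm at most one. For $l\ge1$ we have $g_t\le\min(\Delta_{t,l-1},c_{l-1})$.

Thus level $l\ge1$ involves at most $2^{l+1}$ martingales, each satisfying Freedman's inequality with $c=c_{l-1}$. The maximum of their absolute values has $L^2$ norm at most $Klc_{l-1}$, which is summable. □

LEMMA 2. *Assume* B1. *Let $Q(k)=\sum_{1\le s<t\le T}\varepsilon_s\varepsilon_tc_{t-s}(k)$, with nonrandom real coefficients such that*
$$T\sum_{m=1}^{T-1}(\operatorname{osc}_Ic_m)^2\le v^22^{-7l/8}\qquad(l\ge0,\ I\in\mathcal P_l).$$
*Then $\Pr\{\operatorname{osc}_{\mathcal K}Q>xv,\ \Omega_T\}\le K/x$, with $K$ absolute.*

PROOF. Take $v=1$ and $x\ge1$. Write $Q=\sum_t\varepsilon_ty_t$, where $y_t(k)=\sum_{1\le s<t}\varepsilon_sc_{t-s}(k)$. Fix $I\in\mathcal P_l$, put $\mu=2^{-7l/8}$, and consider the seminorm $\|y\|_I^2=\sum_t(\operatorname{osc}_Iy_t)^2$.

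Let $M_u$ be the array obtained from $y$ by keeping the terms with $s\le u$. It is a martingale in $u$, with $M_T=y$ and $\|M_u-M_{u-1}\|_I\le|\varepsilon_u|(\mu/T)^{1/2}$. For each $t$, apply Lemma 1 conditionally on $\mathcal F_u$ to the tree below $I$, with $v^2=\mu/T$. Summing over $t$ gives
$$\mathbb E_u\|M_T-M_u\|_I^2\le K\mu .$$

We now use Hoffmann-Jørgensen's stopping argument [15]. Let $z\ge\mu^{1/2}$, and let $S$ be the first $u$ with $\|M_u\|_I>z$. Doob's inequality gives $\Pr(S\le T)\le K\mu/z^2$. On $\Omega_T\cap\{S\le T\}$ we have $\|M_S\|_I\le2z$. Hence
$$\Pr\{\|y\|_I>3z,\ \Omega_T\}\le\Pr\{S\le T,\ \|M_T-M_S\|_I>z\}\le K\mu^2/z^4.$$
Take $z=R2^{-l/8}$ with $R\ge1$ and sum over all cells. Outside a subset of $\Omega_T$ of probability at most $KR^{-4}\sum_l2^{-l/4}$, we have $\|y\|_I\le3R2^{-l/8}$ on $\Omega_T$ for all $l$ and $I$.

Let $J_t$ indicate that $\sum_{u\le t}(\operatorname{osc}_Iy_u)^2\le9R^22^{-l/4}$ for all $l$ and $I\in\mathcal P_l$. It is $\mathcal F_{t-1}$-measurable, so Lemma 1 applies to $f_t=\varepsilon_ty_tJ_t$ with $v=3R$. The probability in the statement is thus at most $KR^{-4}+KR^2/x^2$. Choose $R=x^{1/3}$. □

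LEMMA 3. *Suppose that the functions $\psi=(\psi_1,\dots,\psi_n)$ satisfy*
$$\Big\|\max_k\Big|\sum_{j\le k}b_j\psi_j\Big|\Big\|_2\le M\|b\|\qquad\text{for all }b\in\mathbb R^n.$$
*Then the functions $\langle q_j(V),\psi\rangle$ satisfy the same inequality with constant $17^{\dim V}M$.*

PROOF. First let $V$ be spanned by one vector $g$. Put $w=\sum b_jq_j$, $g^{(k)}=(g_i1(i\ge k))_i$ and $G_k=\|g^{(k)}\|^2$. Since $\sum_{j\ge k}b_jq_j$ is the projection of $w$ on $E_k\cap g^\perp$,
$$\sum_{j<k}b_j\langle q_j,\psi\rangle=\sum_{i<k}w_i\psi_i+\frac{\langle w,g^{(k)}\rangle\langle g^{(k)},\psi\rangle}{G_k},\tag{5}$$
the last term being zero if $G_k=0$. The first term contributes at most $M\|b\|$.

For $l\in\mathbb Z$, let $C_l=\{k:4^{l-1}<G_k\le4^l\}$ and $\alpha_l=\sum_{m\le l}2^{m-l}\|w1_{C_m}\|$. Young's inequality gives $\|\alpha\|\le2\|b\|$. As $\|g1_{C_m}\|\le2^m$, we have $|\langle w,g^{(k)}\rangle|\le2^l\alpha_l$ for $k\in C_l$. By hypothesis, $\|\max_{k\in C_l}|\langle g^{(k)},\psi\rangle|\|_2\le2M2^l$. The maximum over $C_l$ of the last term of (5) therefore has norm at most $8M\alpha_l$. Summing squares over $l$ gives $16M\|b\|$.

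In general, let $V'$ be spanned by $V$ and a vector $g\in V^\perp$. In the ordered basis of $V^\perp$ formed by the nonzero $q_j(V)$, the nonzero $q_j(V')$ are the vectors just considered for the span of $g$. Induction on the dimension completes the proof. □

The next two lemmas use Theorem 1, whose proof needs only Lemmas 2 and 3.

LEMMA 4. *Assume* B1. *If $f$ is a continuous vector function on $(0,\pi]$ with $\|f\|\le L$, then*
$$n^{-1/2}\sum_{j\le n\tau}f(\lambda_j)\eta_j\Rightarrow\int_0^\tau f(\pi s)\,dB^0(s).$$

PROOF. First let $f=1$, and put $C_m=T^{-1/2}\sum_{t=m+1}^T\varepsilon_t\varepsilon_{t-m}$. By (1), the process equals
$$\sum_{m=1}^{T-1}C_m\,\frac2{(nT)^{1/2}}\sum_{j\le n\tau}\cos(m\lambda_j).$$
For fixed $H$, $(C_1,\dots,C_H)$ is asymptotically standard normal by the martingale central limit theorem. Indeed, the conditional covariances $T^{-1}\sum_t\varepsilon_{t-m}\varepsilon_{t-m'}$ tend to $1(m=m')$ in probability. Lindeberg's condition follows from B1 and
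$$\mathbb E\{\varepsilon_t^2\varepsilon_s^21(|\varepsilon_t\varepsilon_s|>x)\}\le\mathbb E\{\varepsilon_s^21(|\varepsilon_s|>R)\}+R^2\,\mathbb E\{\varepsilon_t^21(|\varepsilon_t|>x/R)\},\qquad s<t.$$
The coefficient of $C_m$ tends uniformly to $2^{1/2}\sin(\pi m\tau)/(\pi m)$. So the lags $m\le H$ converge to the $H$th partial sum of the sine series of $B^0$, a series that converges uniformly a.s. The lags $m\ge T-H$ contribute $o_p(1)$.

For the other lags use Lemma 2. Take $\mathcal K=\{0,\dots,n\}$, and let $\mathcal P_l$ classify $k$ by the dyadic interval of length $2^{-l}$ containing $k/n$. The coefficients $c_m(k)=2T^{-1}n^{-1/2}\sum_{j\le k}\cos(m\lambda_j)$ satisfy
$$\operatorname{osc}_Ic_m\le KT^{-1/2}\min\{2^{-l},1/\min(m,T-m)\}.$$
Consequently,
$$T\sum_{H<m<T-H}(\operatorname{osc}_Ic_m)^2\le K\min(2^{-l},H^{-1})\le KH^{-1/8}2^{-7l/8}.$$
Letting $H\to\infty$ proves the case $f=1$; see [3], Theorem 4.2.

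The case of a step function follows. A general $f$ can be approximated by step functions both in $L^2[0,\pi]$ and, for large $n$, in mean square over the $\lambda_j$. Theorem 1 with $V=\{0\}$ controls the resulting error in the sums, and Doob's inequality controls it in the limit. □

From now on, $x_j=x_j(\theta_0)$ and $\tilde\eta_j=x_j-s_T^2$.

LEMMA 5. *Assume $H_0$,* B1 *and* B2.

(a) *For nonrandom $\zeta_j$ with $|\zeta_j|\le L_j$, $\max_k|n^{-1/2}\sum_{j\le k}\zeta_j(\tilde\eta_j-\eta_j)|=o_p(1)$.*

(b) *If $b_j=0$ for $j\le n/2$, Theorem 1 holds with $\tilde\eta$ in place of $\eta$, with $K$ depending also on $h$.*

(c) *$\sum_{j\le n}L_jx_j=O_p(n)$, $\sum_{j>n/2}x_j^2=O_p(n)$ and $\max_{j>n/2}\mathbb Ex_j\le K$.*

PROOF. We start from a decomposition of the type used by Phillips and Solo [24]. Since $a$ is outer, B2(a) and Privalov's theorem on conjugate functions show that $a$ is nonzero and locally Hölder of some order $\alpha\in(1/2,1)$ on the circle minus $\{1\}$. For $\omega=e^{\mathrm i\lambda}$, $0<\lambda\le\pi$, put
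$$g_\lambda(z)=\frac{a(z)/a(\omega)-1}{z-\omega}=\sum_{m\ge0}g_m(\lambda)z^m .$$
Locally uniformly in $\lambda$, the boundary values are $O(|z-\omega|^{\alpha-1})$ near $\omega$ and $O(1+|a(z)|)$ elsewhere. Hence $g_\lambda$ belongs to the Hardy space $H^2$, by Smirnov's theorem, and $\lambda\mapsto g_\lambda$ is continuous in $H^2$, by uniform integrability. By compactness,
$$\lim_{M\to\infty}\sup_{\epsilon\le\lambda\le\pi}\sum_{m>M}|g_m(\lambda)|^2=0\qquad(\epsilon>0).\tag{6}$$
The formula of Richter and Sundberg [25] for the local Dirichlet integral states that, for an outer function $a$ with finite nonzero boundary value at $\omega$, $\sum_m|g_m(\lambda)|^2=D(\lambda)$.

With $U_t=\sum_mg_m(\lambda)\varepsilon_{t-m}$ we have $Y_t/a(\omega)=\varepsilon_t+U_{t-1}-\omega U_t$. Take $\omega=\omega_j=e^{\mathrm i\lambda_j}$, multiply by $\omega^t$ and sum over $t$. In the integrated case use also the identity, familiar from [1],
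$$(1-\omega)\sum_{t=1}^TX_t\omega^t=\sum_{t=1}^TY_t\omega^t+\omega(X_0-X_T).$$
We obtain
$$x_j=|v_j+\delta_j+\xi\chi_j|^2,\qquad \delta_j=\frac{\omega_j}{T^{1/2}}\sum_{m\ge0}g_m(\lambda_j)(\varepsilon_{-m}-\varepsilon_{T-m}),\qquad \mathbb E|\delta_j|^2\le\frac{4D(\lambda_j)}T.\tag{7}$$
In the stationary case $\xi=\chi_j=0$. Otherwise
$$\xi=\frac{X_0-X_T}{\|X_0-X_T\|_2},\qquad \chi_j=\frac{\omega_j\|X_0-X_T\|_2}{T^{1/2}a(\omega_j)}.$$
By B2(b) and (c),
$$\sum_{j\le n}(\mathbb E|\delta_j|^2+|\chi_j|^2)\le KT^{\nu-1};\qquad \mathbb E|\delta_j|^2\le\frac KT\ \text{ and }\ |\chi_j|^2\le KT^{\nu-2}\ \text{ for }j>n/2.\tag{8}$$
Moreover,
$$\tilde\eta_j-\eta_j=|\delta_j+\xi\chi_j|^2+2\xi\operatorname{Re}(\chi_j\bar v_j)+2\operatorname{Re}(\delta_j\bar v_j).\tag{9}$$

Part (a). By (8), the first term of (9) contributes $O_p(T^{\nu-3/2}\log^KT)$. The $v_j$ are orthonormal, so the Rademacher–Menshov inequality shows that the second contributes $O_p(n^{-1/2}\|\chi\|\log^KT)$. Both are $o_p(1)$.

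In the third term, the frequencies below $\epsilon$ contribute in expectation at most
$$Kn^{-1}\sum_{\lambda_j<\epsilon}L_j\lambda_j^{-\nu/2}\le K\epsilon^{1/4}.$$
For $\lambda_j\ge\epsilon$, split the series for $\delta_j$ at $m=M$. By the Cauchy–Schwarz inequality, its tail contributes at most $K$ times the square root of the supremum in (6). Each $m\le M$ gives $T^{-1/2}(\varepsilon_{-m}-\varepsilon_{T-m})$ times a weighted partial sum of the $\bar v_j$. By Rademacher–Menshov, these terms contribute $O((M+1)T^{-1/2}\log T)$. Let $T\to\infty$, then $M\to\infty$, then $\epsilon\to0$.

Part (b). Let $\|\cdot\|_+$ be the Euclidean norm over the coordinates exceeding $n/2$. The vectors $\sum_{j\le k}b_jq_j$ are supported there and have norm at most $\|b\|$. It therefore suffices, for the first and third terms of (9), to bound the expectation of $\|\cdot\|_+$. For the first term, (8) gives $K+KT^{\nu-3/2}$.

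For the third, write $\delta_j=\sum_sd_{js}\varepsilon_s$, where $\sum_s|d_{js}|^2\le K/T$. Under B1 the products $\varepsilon_s\varepsilon_t$, $s<t$, are orthonormal. So the off-diagonal part of $\delta_j\bar v_j$ has second moment at most $K/T$. The diagonal part is $T^{-1/2}\sum_{t=1}^Td_{jt}\bar\omega_j^{\,t}\varepsilon_t^2$. By Minkowski's inequality, the expectation of its $\|\cdot\|_+$ norm is at most
$$T^{-1/2}\sum_{t=1}^T\Big(\sum_{j>n/2}|d_{jt}|^2\Big)^{1/2}\le\Big(\sum_{j>n/2}\sum_t|d_{jt}|^2\Big)^{1/2}\le K.$$
For the second term of (9), apply Rademacher–Menshov to $Z_j=b_j\langle q_j,\zeta\chi\bar v\rangle$. The expected contribution is at most $K\|b\|T^{\nu/2-1}\log T\le K\|b\|$. Markov's inequality and Theorem 1 now give (b).

Part (c). The first and third claims follow from (7) and (8). The second follows from $x_j\le2(s_T^2+\eta_j)+2|\delta_j+\xi\chi_j|^2$, from $\mathbb E\eta_j^2\le2$, and from the bound just obtained for the first term of (9). □

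LEMMA 6. (a) *Under* B5(a), *there are $r_0$ and $\tau_1<1$ such that, for $\theta$ near $\theta_0$ and $n\tau_1<j\le n-r_0$, $A_j$ is nonsingular and, for all $z\in\mathbb R^n$,*
$$\ell_j\le\frac K{n-j},\qquad\Big|\gamma_{\theta,j}'A_j^{-1}\sum_{i>j}\gamma_{\theta,i}z_i\Big|\le\frac K{n-j}\max_{k\ge j}\Big|\sum_{i>k}z_i\Big|.$$

(b) B6 *implies* B5(a). *It also implies $\ell_j\le K$ for $j>n-r_0$, for large $T$ and $\theta$ near $\theta_0$.*

PROOF. (a) Let $g=c'\gamma_\theta$ with $\|c\|=1$, and put $g_t(s)=g(\pi-ts)$, $0\le s\le1$. Let $P$ be the Taylor polynomial of $g_t$ at zero, of degree $m$. As $(\theta,t)\to(\theta_0,0)$, B5(a) gives $\|P\|_{C^1}\ge t^m/K$ and $\|g_t-P\|_{C^1}=o(t^m)$, uniformly in $c$. Norms on polynomials of degree at most $m$ are equivalent. Hence $\|g_t\|_{C^1}\le K\|g_t\|_2$ near $(\theta_0,0)$.

Take $t=\pi-\lambda_j$ and $r=n-j$. For $i>j$, the point $s_i=(\pi-\lambda_i)/t$ lies in $[(n-i)/r,(n-i+1)/r]$. So $r^{-1}\sum_{i>j}g(\lambda_i)^2$ differs from $\|g_t\|_2^2$ by at most $2\|g_t\|_{C^1}^2/r$. For $r\ge r_0$, with $r_0$ large, we get
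$$0<\|g_t\|_{C^1}^2\le\frac Kr\sum_{i>j}g(\lambda_i)^2.$$
Thus $A_j$ is nonsingular. By homogeneity the bound applies to $g=\gamma_{\theta,j}'A_j^{-1}\gamma_\theta$, for which $g(\lambda_j)=\sum_{i>j}g(\lambda_i)^2=\ell_j$. It follows that $\ell_j\le K/r$ and $\|g_t\|_{C^1}\le K/r$. Summation by parts completes (a).

(b) A nontrivial combination of the components of $\Gamma_{\theta_0}$ vanishes at $-1$ to order at most $p$. As a function of $\lambda$, it vanishes at $\pi$ to order at most $2p$. This gives B5(a).

Now fix $r=n-j\ge p+1$; for smaller $r$, $A_j$ is singular. Put $t=1+\cos\lambda_j$. As in (a), $c'\Gamma_\theta(-1+ts)$ is a polynomial in $s$ of degree at most $p$, up to a uniformly small relative error. Along each parity of $T$, the nodes $(1+\cos\lambda_i)/t$, $i>j$, converge to the $r$ distinct points $s_i^2$. Hence $(c'\gamma_{\theta,j})^2\le Kc'A_jc$ for all $c$, which gives $\ell_j\le K$. □

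LEMMA 7. *Let $h_Y(\lambda)\asymp\lambda^{-2d}$ with $d<1/2$, and let $|(\log h_Y)'(\lambda)|\le K/\lambda$. Then $D(\lambda)\le K(\lambda^{-1}+\lambda^{2d})$, with an additional factor $1+|\log\lambda|$ if $d=-1/2$.*

*Consequently* B2 *holds if $h\asymp\lambda^{-2d}$, $|(\log h)'|\le K/\lambda$ and $|d|<3/4$, the series being stationary for $d<1/2$ and integrated otherwise.*

PROOF. Since $\Psi(x)=O(\log^2x)$ on compact subsets of $(0,\infty)$, $D$ is bounded on $[1,\pi]$. For $\lambda\le1$, the same fact shows that the region $|\mu-\lambda|\le\lambda/2$ contributes $O(1/\lambda)$. Elsewhere $|e^{\mathrm i\mu}-e^{\mathrm i\lambda}|\ge(\lambda+|\mu|)/K$, so the contribution is at most
$$\frac K\lambda\int_0^{\pi/\lambda}\frac{u^{-2d}+1+|\log u|}{(1+u)^2}\,du .$$
This proves the bound, and B2 for $-3/4<d<1/2$.

If $h\asymp\lambda^{-2d}$ with $1/2\le d<1$, then $h_Y\asymp\lambda^{2-2d}$, so B2(b) holds. Also
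$$\mathbb E(X_T-X_0)^2=\frac1\pi\int_0^\pi\frac{\sin^2(T\mu/2)}{\sin^2(\mu/2)}h_Y(\mu)\,d\mu\asymp T^{2d-1},\qquad\sum_{j\le n}\frac1{h_Y(\lambda_j)}\asymp T,\tag{10}$$
each with an additional factor $\log T$ if $d=1/2$. This gives B2(c) for $d<3/4$. □

**6. Proofs.**

PROOF OF THEOREM 1. Let $S_k(x)=\sum_{j\le k}b_je^{\mathrm ijx}$, $k\le n$, and $J_m=[2\pi(m-1)/T,2\pi m/T]$. The fundamental theorem of calculus gives
$$\max_k|S_k(2\pi m/T)|^2\le KT\int_{J_m}\big(\max_k|S_k|^2+T^{-2}\max_k|S_k'|^2\big).$$
Sum over $m$ and apply the Carleson–Hunt inequality to $(b_j)$ and $(jb_j/T)$. It follows that the functions $\psi_j(m)=\zeta_j\cos(m\lambda_j)$, on $\{1,\dots,T\}$ with the uniform probability, satisfy the hypothesis of Lemma 3 with an absolute $M$.

Now let $\|b\|=1$. By (1), the sum in the theorem is the form $Q(k)$ of Lemma 2, with $Q(0)=0$ and
$$c_m(k)=\frac2T\sum_{j\le k}b_j\langle q_j(V),\psi(m)\rangle .$$
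Let $\mathcal P_l$ classify $k\in\{0,\dots,n\}$ by the dyadic interval of length $2^{-l}$ containing $\sum_{j\le k}b_j^2$. For a cell $I=\{k_1,\dots,k_2\}$, Lemma 3 gives
$$T\sum_m(\operatorname{osc}_Ic_m)^2\le K\sum_{k_1<j\le k_2}b_j^2\le K2^{-l}.$$
Lemma 2 completes the proof. □

PROOF OF THEOREM 2. Part (a) follows from Lemmas 4 and 5(a) and from $s_T^2\to_p1$. We prove (b) in three steps.

*Step 1: removal of the estimation effect.* Write $u=\theta-\theta_0$ and $\phi_j=\phi_{\theta_0}(\lambda_j)$, and let $\|u\|\le n^{-1/4}$. Then $\|u\|\max_jL_j\to0$, and B3 gives
$$h_{\theta_0}(\lambda_j)/h_\theta(\lambda_j)=1-\phi_j'u+O(L_j\|u\|^2).$$
In particular $\bar x(\theta_T)\to_p1$. Residuals are unchanged when an element of $V_\theta$ is subtracted from the data. They may therefore be computed from
$$z_j:=x_j(\theta)-s_T^2\{1-\phi_\theta(\lambda_j)'u\}=(1-\phi_j'u)\tilde\eta_j+R_j,\qquad |R_j|\le L_j\|u\|^2(x_j+s_T^2).\tag{11}$$
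At $\theta=\theta_T$, B4 and Lemma 5(c) give
$$n^{-1/2}\sum_{j\le n}L_j|R_j|=o_p(1),\qquad\|R\|_+=o_p(1).\tag{12}$$

*Step 2: convergence on $[0,\tau_0]$, $\tau_0<1$.* By B3 and (11),
$$\gamma_{\theta,j}z_j=\gamma_{\theta_0,j}\tilde\eta_j+N_ju\,\tilde\eta_j+O\{L_j\|u\|^2(x_j+s_T^2)\},$$
with nonrandom matrices satisfying $\|N_j\|\le L_j$. The partial sums of $n^{-1/2}N_j\tilde\eta_j$ are uniformly $O_p(1)$, by Theorem 1 and Lemma 5(a). Writing $\gamma(s)=\gamma_{\theta_0}(\pi s)$, Lemmas 4 and 5 therefore give
$$Z_T(\tau):=n^{-1/2}\sum_{j\le n\tau}\gamma_{\theta_T,j}z_j\Rightarrow\int_0^\tau\gamma\,dB^0\qquad\text{on }[0,1].$$
Also $A_{[ns]}/n\to_pA(s):=\int_s^1\gamma\gamma'$ uniformly in $s$, and $A(\tau_0)$ is positive definite. With $Z_T^{(1)}$ denoting the first component,
$$n^{-1/2}\sum_{j\le n\tau}e_j=Z_T^{(1)}(\tau)-\frac1n\sum_{j\le n\tau}\gamma_{\theta_T,j}'(A_j/n)^{-1}\{Z_T(1)-Z_T(j/n)\}.\tag{13}$$
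Hence, on $[0,\tau_0]$,
$$\beta_T(\tau)\Rightarrow B^0(\tau)-\int_0^\tau\gamma(s)'A(s)^{-1}\int_s^1\gamma\,dB^0\,ds.$$
Write $B^0(\tau)=W(\tau)-\tau W(1)$, with $W$ a Brownian motion. The terms in $W(1)$ cancel because the first component of $\gamma$ is one. The same expression with $W$ in place of $B^0$ is a standard Brownian motion, by Khmaladze's innovation theorem [17].

With probability tending to one, uniformly in $j\le n\tau_0$,
$$\ell_j\le L_j/n,\qquad |e_j-x_j(\theta_T)|\le\bar x(\theta_T)\log^KT,\qquad \sup_{\tau\le\tau_0}|\beta_T-\beta_T^*|\le n^{-1/2}\log^KT.\tag{14}$$
The first two bounds follow from $\|A_j^{-1}\|\le K/n$, and they imply the third. They use only B3 and consistency. Thus $\beta_T^*\Rightarrow B$ on $[0,\tau_0]$ as well.

*Step 3: the endpoint.* Let $w_j=1$ for $\beta_T$, assuming then that $\Lambda_T=o_p(1)$, and let $w_j=(1+\ell_j)^{-1/2}$ for $\beta_T^*$. By [3], Theorem 4.2, it remains to prove that, for each $\epsilon>0$,
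$$\lim_{\tau_0\to1}\limsup_{T\to\infty}\Pr\Big\{\max_k\Big|n^{-1/2}\sum_{n\tau_0<j\le k}w_je_j\Big|>\epsilon\Big\}=0.\tag{15}$$

Assume first B5(b). Given $\delta>0$, with probability at least $1-\delta$ the estimator lies in a nonrandom set of at most $J$ points within $O(\varrho_T)$ of $\theta_0$, where $J$ does not depend on $T$. In the case of $\beta_T$, discard the points at which $\Lambda_T>1-\tau_0$; this costs probability $o(1)$.

Fix a remaining point $\theta$. By (2), the normalized sum in (15) is $\sum_{j\le k}b_j\langle q_j(V_\theta),z\rangle$. Here $b_j=n^{-1/2}w_j(1+\ell_j)^{1/2}$ if $j>n\tau_0$ and $A_j$ is nonsingular, and $b_j=0$ otherwise. These weights are nonrandom, and $\|b\|^2\le3(1-\tau_0)$ for large $T$. Apply Lemma 5(b) with $\zeta_j=\frac12(1-\phi_j'u)1(j>n/2)$, and use (12) for $R$. The upper limit in (15) is at most $\delta+KJ(1-\tau_0)^{1/2}/\epsilon$. This proves (15).

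Assume next B5(a). We claim that
$$M_T:=\max_{n/2\le j<n}n^{-1/2}\Big(\frac n{n-j}\Big)^{1/4}\Big|\sum_{i>j}z_i\Big|=O_p(1).$$
The term $R$ is covered by (12) and the Cauchy–Schwarz inequality. For $\tilde\eta_i$ and each component of $\phi_i\tilde\eta_i$, apply Lemma 5(b) with $V=\{0\}$ to the last $[2^{-l}n]$ coordinates, $l\ge1$. The probability that $\Omega_T$ occurs and the range $2^{-l-1}n<n-j\le2^{-l}n$ contributes more than $x$ is at most $K2^{-l/4}/x$. Summing over $l$ proves the claim.

For $\tau_0$ near one and $n\tau_0<j\le n-r_0$, we have $|z_j|\le KM_Tn^{1/4}(n-j)^{1/4}$ and $0\le1-w_j\le\ell_j$. Lemma 6(a) then gives
$$|w_je_j-z_j|\le KM_Tn^{1/4}(n-j)^{-3/4}.$$
Summing, and using the definition of $M_T$ for the sum of the $z_j$, these indices contribute at most $KM_T(1-\tau_0)^{1/4}$ to the maximum in (15). Each of the last $r_0$ terms is, by (2) and Lemma 5(c), $w_j(1+\ell_j)^{1/2}O_p(1)=o_p(n^{1/2})$. This proves (15), and hence (b).

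For (c), Lemma 6 and the first bound in (14) give B5(a) and $\Lambda_T=O_p(n^{-1}\log n)$. □

PROOF OF THEOREM 3. By Lemmas 4 and 5(a), the measures with masses $x_j/n$ at $\lambda_j$ converge weakly, in probability, to the uniform law on $[0,\pi]$. For fixed $\epsilon>0$ we therefore have, uniformly on $\Theta$,
$$\bar x(\theta)\ge\frac1\pi\int_\epsilon^\pi\frac{h_{\theta_0}}{h_\theta}+o_p(1).$$
Jensen's inequality gives $\pi^{-1}\int_0^\pi h_{\theta_0}/h_\theta>1$ for $\theta\ne\theta_0$. By compactness, outside any neighborhood of $\theta_0$ the displayed integral term has infimum greater than one when $\epsilon$ is small. Since $\bar x(\theta_0)\to_p1$, $\theta_T$ is consistent.

Put $u=\theta_T-\theta_0$ and $\psi_j=\log(h_{\theta_T}/h_{\theta_0})(\lambda_j)$. By B3, $\psi_j=\phi_j'u+\frac12u'\dot\phi(\lambda_j)u+O(L_j\|u\|^3)$. Now
$$0\ge\bar x(\theta_T)-\bar x(\theta_0)=\frac1n\sum_j(e^{-\psi_j}-1+\psi_j)x_j-\frac1n\sum_j\psi_jx_j.$$
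The first average has nonnegative terms. Keeping those with $j>n/2$, it is at least $\|u\|^2/K$ with probability tending to one, because $A(1/2)$ is positive definite. The second is $O_p(n^{-1/2}\|u\|)+o_p(\|u\|^2)$, by (3), Theorem 1 and Lemma 5. Hence $u=O_p(n^{-1/2})$. □

PROOF OF THEOREM 4. Part (a). Lemma 7 gives B2. The score for $d$ is $-\log(2-2\cos\lambda)$, and the other scores are jointly analytic, including at $\lambda=0$. They all integrate to zero, as does $\dot\phi$. Comparison with integrals gives (3). Analyticity and nonsingular information give B3 and B5(a). Theorems 2(b) and 3 now prove the assertion on $\beta_T^*$.

To check B6, put $y=\cos\lambda$, $P(y)=|\Phi(e^{\mathrm i\lambda})|^2$ and $Q(y)=|\Xi(e^{\mathrm i\lambda})|^2$. Let $q$ be the number of ARMA coefficients. Multiplication by $PQ$ does not affect whether a Wronskian vanishes at $-1$. It turns the constant and the ARMA scores into $q+1$ independent polynomials of degree at most $q$, hence into a basis of such polynomials. So B6 holds in ARMA models. When $d$ is estimated, B6 is equivalent to
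$$\frac{\partial^{q+1}}{\partial y^{q+1}}\{P(y)Q(y)\log(1-y)\}\Big|_{y=-1}\ne0.$$
The left side is a polynomial in the ARMA coefficients, and it is nonzero when $P=Q=1$. Theorem 2(c) completes (a).

Part (b). In model (4), $a_k=O(k^{d_0-1})$ and $a_k-a_{k+1}=O(k^{d_0-2})$. Since $g_m(\lambda)=a(\omega)^{-1}\sum_{k>m}a_k\omega^{k-m-1}$, summation by parts gives
$$|g_m(\lambda_j)|\le K\{\lambda_j(m+1)\}^{d_0-1}\le K(m+1)^{d_0-1}\log^KT\qquad(j>j_0).$$
For the discarded indices $j\le j_0$, redefine $x_j(\theta)=|v_j|^2h_{\theta_0}(\lambda_j)/h_\theta(\lambda_j)$, which amounts to setting $\delta_j=0$.

Lemma 5 holds for this array. Indeed, $\sum_j\mathbb E|\delta_j|^2=O(\log^KT)$ and $\mathbb E|\delta_j|^2\le K/T$ for $j>n/2$, which gives (8). In Lemma 5(a), split the series for $\delta_j$ at $M=[T^{1/4}]$ for all $j>j_0$. The third term of (9) then contributes
$$O_p\{(M^{d_0-1/2}+MT^{-1/2})\log^KT\}=o_p(1).$$
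The proof of Theorem 2 thus applies to the redefined array. Residuals with $j>j_0$ are unaffected by the redefinition. The others, and their share of $\bar x$, are negligible because $j_0/n\to0$ and the limit is continuous.

Finally, the trimmed criterion is the trimmed $\bar x(\theta)$ with $h_\theta$ rescaled to have geometric mean one over $j>j_0$. The rescaling factor tends to one uniformly on $\Theta$. It centers $\phi_{\theta_0}$ and $\dot\phi$ by constants tending to zero, so that the sums in (3), taken over $j>j_0$, vanish. The proof of Theorem 3 applies with these weights. □

PROOF OF THEOREM 5. In (a)–(c) we show failure on an interval $[0,\tau_0]$ with $\tau_0<1$. By (14), it is enough to consider $\beta_T$.

Part (a). Define $\eta$ and $s_T^2$ from $\varepsilon_t=X_t$. Both $\bar x\beta_T(1/2)$ and $n^{1/2}(\bar x-s_T^2)$ have the form $\langle w,\eta\rangle$, where $w$ has maximum and total variation $O(n^{-1/2})$. Summation by parts gives
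$$\langle w,\eta\rangle=\sum_{s<t}\varepsilon_s\varepsilon_tc_{t-s},\qquad |c_m|\le KT^{-1/2}/\min(m,T-m).$$
Given the $|\varepsilon_t|$, this has mean zero and variance $S=\sum_{s<t}\varepsilon_s^2\varepsilon_t^2c_{t-s}^2$. For $1/2<r<\alpha/2$, subadditivity gives $\mathbb ES^r\le KT^{1-r}$. Also $s_T^{-2}\le T/\max_t\varepsilon_t^2=O_p(T^{1-2/\alpha})$. Thus $S/s_T^4=O_p(T^{1+1/r-4/\alpha})$, which is $o_p(1)$ for $r$ near $\alpha/2$. Hence $\beta_T(1/2)\to_p0$.

Part (b), $d_0\le-3/4$. The real part of $\sum_tX_te^{\mathrm it\lambda_1}$ is centered normal with variance at least one, since $\varepsilon_T$ enters with coefficient one. Therefore $1/x_1=O_p(T^{1+2d_0})$. Formula (7) uses only B2(a), and with Lemma 7 it gives $\bar x(\theta_0)=O_p(1+T^{-2-2d_0})$. So
$$n^{1/2}\bar x(\theta_0)/x_1=O_p(T^{3/2+2d_0}+T^{-1/2})=O_p(1).$$
The same holds at $\theta_T$, by the first expansion in Step 1 above. By (14), the first jump of $\beta_T$ does not tend to zero in probability. This excludes a continuous limit.

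For the next two cases define
$$\mathcal Mf(\tau)=\int_0^\tau\Big\{f(s)-\gamma(s)'A(s)^{-1}\int_s^1\gamma f\Big\}ds.$$
Suppose that $\gamma f$ is integrable and $f(s)/|\log s|\to\infty$ as $s\to0$. Since $\|\gamma(s)\|=O(|\log s|)$ in model (4), $\mathcal Mf(\tau)>0$ for small $\tau>0$.

Part (b), $3/4\le d_0<1$. Lemma 7 and (10) give $\sum_j\mathbb E|\delta_j|^2=O(\log T)$ and $\|\chi\|^2\asymp T^{2d_0-1}$. The proof of Lemma 5(a) then applies to $\tilde\eta_j-\eta_j-\xi^2|\chi_j|^2$, because both cross terms involving $\chi$ contribute $O_p(T^{d_0-1}\log^KT)$. We still have $\sum_jL_jx_j=O_p(n)$ and $\bar x\to_p1$.

Put $f(s)=1/h_Y(\pi s)\asymp s^{2d_0-2}$ and $c_T=n^{1/2}T^{-1}\mathbb E(X_T-X_0)^2\asymp T^{2d_0-3/2}$. The process $Z_T$ of Step 2 acquires the extra term $c_T\{\xi^2\int_0^\tau\gamma f+o_p(1)\}$. By (13),
$$\beta_T(\tau)=B_T(\tau)+c_T\{\xi^2\mathcal Mf(\tau)+o_p(1)\},$$
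where $B_T(\tau)\to_dN(0,\tau)$ and $\xi$ is standard normal. Fix a small $\tau>0$. If $d_0>3/4$, then $\beta_T(\tau)\to_p\infty$. If $d_0=3/4$, every subsequential limit law has positive mean.

Part (c). With $u=n^{-1/4}$, the remainder in (11) is $R_j=\frac12n^{-1/2}\phi_j^2x_j+O(n^{-3/4}L_jx_j)$. Step 2 gives the limit $B+\frac12\mathcal Mf$ on $[0,\tau_0]$, where $f(s)=\phi_{\theta_0}(\pi s)^2\sim4\log^2s$ as $s\to0$. The drift is not zero.

Part (d). Let $\phi$ be infinitely differentiable on $[0,\pi]$, with integral zero, vanishing on $[0,2]$ and equal to $\exp\{-1/(\pi-\lambda)\}$ near $\pi$. Take $h_\theta=e^{\theta\phi}$, $|\theta|\le1$, and $\theta_0=0$. This smooth, identified Gaussian model satisfies A1–A6; in particular, A5 holds for large $T$ because $\phi_{n-1}\ne\phi_n$. The last residual is
$$e_{n-2}=x_{n-2}(\theta_T)-x_n(\theta_T)-\frac{\phi_{n-2}-\phi_n}{\phi_{n-1}-\phi_n}\{x_{n-1}(\theta_T)-x_n(\theta_T)\}.$$
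The ratio exceeds $e^{T/K}$ for large $T$. Along each parity of $T$, the expression in braces has a continuous limit law. Since $\bar x\to_p1$, the last jump of $\beta_T$ diverges.

Part (e). Let $p=1$ and $r=[n^{3/4}]$, and let the data be Gaussian white noise. Suppose that the score takes the values $\sigma_jM^{n-j}$ at $\lambda_j$, $j\ge n-r$, where $\sigma_j=\pm1$. As $M\to\infty$, the standardized residual with index $j\in[n-r,n-2]$ converges, as a linear form in the data, to
$$-\sigma_j\sigma_{j+1}\Big(\frac{n-j-1}{n-j}\Big)^{1/2}\Big(x_{j+1}-\frac1{n-j-1}\sum_{i>j+1}x_i\Big).$$
A data dependent choice $\hat\sigma$ of the signs makes all these limits nonnegative. Their sum then exceeds $r/K$ with probability tending to one.

For each $T$, fix $M$ so large that the coefficient vectors are within $T^{-2}$ of their limits, for all $\sigma$. Let $g_{T,\sigma}$ be a smooth function with integral zero taking the prescribed values. Define
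$$\log h_\theta(\lambda)=\theta\phi(\lambda)+\sum_{T,\sigma}\psi_{T,\sigma}(\theta)g_{T,\sigma}(\lambda),\qquad\theta_0=0.$$
Here the $\psi_{T,\sigma}$ are smooth bumps with disjoint supports in $(1/(T+1),1/T)$, small enough for the sum to be infinitely differentiable. Choose $\theta_{T,\sigma}$ with $\psi_{T,\sigma}'(\theta_{T,\sigma})\ne0$. Then choose $\phi$ smooth, with integral zero and strictly monotone near $\pi$. Let it vanish at $\pi$ so rapidly that, for large $T$, it changes the above coefficient vectors at each $\theta_{T,\sigma}$ by at most $T^{-2}$. This is possible because $\lambda_{n-r}\to\pi$.

With $\theta_T=\theta_{T,\hat\sigma}$, B1–B4 hold and $x_j(\theta_T)=\{1+O(T^{-1})\}x_j$. The increment of $\beta_T^*$ over the indices $j\ge n-r$ exceeds $n^{1/4}/K$ with probability tending to one. □
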